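\documentclass[12pt, a4paper]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[a4paper, margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Berge's conjecture for defect 3: a short proof]{A short proof of
Berge's conjecture\\ for cubic graphs with colouring defect 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berge conjectured that five perfect matchings always suffice to cover the
edges of a bridgeless cubic graph. Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela,
and \v{S}koviera confirmed this for graphs of colouring defect~$3$, those in
which the best choice of three perfect matchings misses exactly three edges.
They also showed that four perfect matchings are enough when such a graph is
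cyclically $4$-edge-connected and is not the Petersen graph. We derive both
theorems from one elementary lemma about Kempe chains around a hexagon. The
first theorem follows by three Kempe switches, with no appeal to matching
theory. The second needs, in addition, one application of Tutte's theorem
and one of Hall's.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The \emph{perfect matching index} $\pi(G)$ of a bridgeless cubic
graph $G$ is the least number of perfect matchings whose union is $E(G)$.
Berge's conjecture asserts that $\pi(G)\le 5$, and a cover by at most five
perfect matchings is accordingly known as a \emph{Berge cover}. Fulkerson's
conjecture~\cite{F} asks for a \emph{Fulkerson cover}, a list of six perfect
matchings that uses every edge exactly twice. Discarding one member of a
Fulkerson cover leaves a Berge cover. As statements about all bridgeless
cubic graphs, the two conjectures are in fact equivalent~\cite{Mazz}.

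One may try to build a Berge cover by starting with three perfect matchings
that miss as few edges as possible. The number of edges they miss is the
\emph{colouring defect}, or simply the \emph{defect}, of $G$.
Steffen~\cite{S}, who introduced this invariant, showed that its least
positive value is $3$. He also found Berge covers in all cyclically
$4$-edge-connected cubic graphs of defect at most $4$. For defect $3$,
Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and \v{S}koviera~\cite{KMNS}
improved on this with the following two theorems.

\begin{theorem}\label{thm:1}
If $G$ is a bridgeless cubic graph of defect $3$, then $\pi(G)\le 5$.
\end{theorem}

\begin{theorem}\label{thm:2}
If $G$ is a cyclically $4$-edge-connected cubic graph of defect $3$ other
than the Petersen graph, then $\pi(G)=4$.
\end{theorem}

The same authors later developed reductions for graphs of defect
$3$~\cite{KMNS-red}. Using the tools of both papers, they described all such
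graphs with $\pi=5$~\cite{KMNS-AT}.

The purpose of this paper is to give simpler proofs of
Theorems~\ref{thm:1} and~\ref{thm:2}. In~\cite{KMNS}, the first is obtained
from a structure theorem for $6$-edge-cuts, an analysis of $3$-edge-cuts, and
a theorem of Plesn\'\i k. The second further requires a colouring theorem for
almost bipartite cubic graphs, three auxiliary graphs, and a table of
colouring types.

Our approach rests on Lemma~\ref{lem:kempe}. The three missed edges lie on a
hexagon $C$. The lemma shows that if no perfect matching contains all three
of them, then in \emph{every} $3$-edge-colouring of $G-E(C)$ each vertex of
$C$ is joined to the opposite vertex by a Kempe chain. Three switches
therefore turn the colour pattern around $C$ through half a revolution, and
the old and new colourings together yield a Fulkerson cover. This proves
Theorem~\ref{thm:1} without considering any edge cut or using any theorem on
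the existence of matchings. For Theorem~\ref{thm:2}, the same lemma and
Hall's theorem replace the almost bipartite graphs, the auxiliary graphs, and
the table.

Several ingredients come from earlier work, although we prove all that we use
except the theorems of Tutte and Hall. The hexagon, and the exchange argument
which produces it, are due to Steffen~\cite{S}. It was observed in
\cite[Section~3]{KMNS-red} that two triples of matchings which are
complementary on the same hexagon form a Fulkerson cover. For graphs of
defect $3$ with $\pi=5$, such a cover can also be deduced from the
description in~\cite{KMNS-AT}. From \cite[Section~6]{KMNS} we take the
observation that all three colours must appear around $C$. We also keep the
outline used there for Theorem~\ref{thm:2}: first obtain a bipartition from
Tutte's theorem, then show that opposite vertices of $C$ have a common
neighbour.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:defect}
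constructs the hexagon. The lemma on Kempe chains occupies
Section~\ref{sec:tool}. Sections~\ref{sec:thm1} and~\ref{sec:thm2} deduce
the two theorems from it.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{2.1. Graphs.} All graphs are finite and may have parallel
edges. A bridgeless cubic graph has no loops. For a set $X$ of vertices,
$\delta(X)$ is the set of edges with exactly one end in $X$, and $N(X)$ is
the set of neighbours of vertices of $X$. A connected graph is
\emph{cyclically $4$-edge-connected} if no set of at most three edges
separates two of its circuits.

If a nonempty set $X$ induces a forest in a cubic graph, then
\begin{equation}\label{eq:forest}
|\delta(X)|\ge 3|X|-2(|X|-1)=|X|+2.
\end{equation}
In particular, both sides of a bridge contain circuits, so a cyclically
$4$-edge-connected cubic graph is bridgeless.

\medskip
\noindent\textbf{2.2. Edge colourings.} By a \emph{colouring} we always mean
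a proper edge colouring with colours from $\{1,2,3\}$. For distinct colours
$a$ and $b$, an \emph{$(a,b)$-chain}, or \emph{Kempe chain}, is a component
of the subgraph formed by the edges coloured $a$ or $b$. It is a path or a
circuit. \emph{Switching} the chain, that is, exchanging $a$ and $b$ on its
edges, gives another colouring. A cubic graph of positive defect has no
colouring, since the colour classes would be three perfect matchings covering
all edges.

\medskip
\noindent\textbf{2.3. Perfect matchings.} The following two theorems are
needed only in Section~\ref{sec:thm2}.

\begin{theorem}[Tutte \cite{Tutte}]\label{thm:Tutte}
If a graph $H$ has no perfect matching, then for some $S\subseteq V(H)$ the
graph $H-S$ has more than $|S|$ components of odd order.
\end{theorem}

\begin{theorem}[Hall \cite{Hall}]\label{thm:Hall}
If $S$ is one part of a bipartite graph and $|N(X)|\ge|X|$ for all
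$X\subseteq S$, then some matching covers $S$.
\end{theorem}

\section{Cubic graphs of colouring defect 3}\label{sec:defect}

\noindent Given a $6$-cycle $C=v_0v_1\ldots v_5$ in a cubic graph $G$, with
indices taken modulo $6$, we write
\[
H=G-V(C)\qquad\text{and}\qquad K=G-E(C).
\]
Like $G$, the graph $H$ has even order. The vertices $v_i$ and $v_{i+3}$ are
called \emph{opposite}. In $K$, the vertices of $H$ have degree $3$ and those
of $C$ have degree $1$, whether or not $C$ has chords. Under a colouring of
$K$, the \emph{colour of $v_i$} is the colour of its only edge in $K$. The
colours of $v_0,\ldots,v_5$, in this order, form the \emph{colour vector}.

A \emph{$3$-array} is a list $M_1,M_2,M_3$ of perfect matchings. The
\emph{weight} of an edge is the number of members of the list that contain
it. A $3$-array is \emph{optimal} if the number of edges of weight $0$ equals
the defect. The next lemma is known; see \cite{S} and
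\cite[Theorem~3.3]{KMNS-red}.

\begin{lemma}\label{lem:core}
Let $M_1,M_2,M_3$ be an optimal $3$-array of a bridgeless cubic graph $G$ of
defect $3$. Then the edges of weight other than $1$ form a $6$-cycle
$C=v_0v_1\ldots v_5$, which can be labelled so that
\begin{itemize}
\item[\rm(i)] $v_0v_1$, $v_2v_3$, $v_4v_5$ have weight $2$, while $v_1v_2$,
$v_3v_4$, $v_5v_0$ have weight $0$;
\item[\rm(ii)] $K$ has a colouring with colour vector $112233$.
\end{itemize}
\end{lemma}

\begin{proof}
Optimality has the following consequence.
\begin{itemize}
\item[$(*)$] If a circuit $D$ alternates between edges of weight $0$ and
edges of weight at least $2$, then no $M_c$ contains all its edges of the
latter kind.
\end{itemize}
Otherwise, replacing $M_c$ with its symmetric difference with $E(D)$ would
cover new edges and uncover none.

The weights at each vertex sum to $3$. An edge of weight $3$ would meet two
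edges of weight $0$ at each end, none of them parallel to it by~$(*)$. As
only three edges have weight $0$, there is no such edge. Hence the weights at
each vertex are $1,1,1$ or $0,1,2$. The edges of weights $0$ and $2$ thus
form disjoint alternating circuits, with three edges of each kind in total.

An edge of weight $2$ is omitted by exactly one of the matchings. By~$(*)$,
each of our circuits contains three such edges, omitted by $M_1$, $M_2$, and
$M_3$, respectively. So there is just one circuit, a $6$-cycle, and we label
it so that these edges are $v_0v_1$, $v_2v_3$, and $v_4v_5$. This gives~(i).
For~(ii), colour each edge of $K$ with the index of the matching that
contains it.
\end{proof}

The hexagon $C$ is called the \emph{core} of the array. If $H$ has a perfect
matching $M$, then
\begin{equation}\label{eq:M4}
M_4=M\cup\{v_1v_2,\,v_3v_4,\,v_5v_0\}
\end{equation}
is a perfect matching of $G$, and $M_1,\ldots,M_4$ cover $E(G)$. For both
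theorems it therefore remains to understand the case where $H$ has no perfect
matching.

\section{The main tool}\label{sec:tool}

\noindent In that case we can tell where certain Kempe chains of $K$ end.

\begin{lemma}\label{lem:kempe}
Let $G$ be a cubic graph with no colouring, and let $C$ be a $6$-cycle of $G$
such that $H=G-V(C)$ has no perfect matching. Then, in every colouring of
$K=G-E(C)$, any two opposite vertices of $C$ have distinct colours $a$ and
$b$ and are the ends of an $(a,b)$-chain.
\end{lemma}

\begin{proof}
We establish two claims, each valid for every colouring of $K$.

\medskip\noindent
Claim 1. \emph{Each colour occurs at exactly two vertices of $C$. An
$(a,b)$-chain starting at a vertex of $C$ of colour $a$ ends at a vertex of
$C$ of colour $b$.}

\smallskip\noindent
\emph{Proof of Claim 1.} A colour class is a matching that covers $V(H)$.
Since $H$ has even order, the class covers an even number of vertices of $C$.
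This number is not zero, because $H$ has no perfect matching. The three
numbers sum to six, so each equals two.

The chain in question is a path. Its other end lies on $C$, since both $a$
and $b$ are present at every vertex of $H$. If that end had colour $a$,
switching the chain would give a colouring in which no vertex of $C$ has
colour $a$, and we have just excluded this.

\medskip\noindent
Claim 2. \emph{Opposite vertices of $C$ have distinct colours.}

\smallskip\noindent
\emph{Proof of Claim 2.} Suppose, without loss of generality, that $v_0$ and
$v_3$ both have colour $3$. Then $v_1,v_2,v_4,v_5$ have colours $1,1,2,2$ in
some order. If $v_1$ and $v_5$ have the same colour, switch the $(1,2)$-chain
starting at $v_1$; by Claim~1 it does not end at $v_5$. We may thus assume
that $v_1$ and $v_5$ have distinct colours, and then so do $v_2$ and $v_4$.

Give colour $3$ to $v_1v_2$ and $v_4v_5$. Each of the other four edges of $C$
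has exactly one end in $\{v_1,v_2,v_4,v_5\}$; give it the colour still
missing at that end. The two edges of $C$ at $v_0$ then receive colours $1$
and $2$ in some order, as do the two at $v_3$. This is a colouring of $G$, a
contradiction.

\medskip
Now let $v_i$ and $v_{i+3}$ have colours $a$ and $b$. By Claim~2 we have
$a\ne b$. If the $(a,b)$-chain starting at $v_i$ did not end at $v_{i+3}$,
switching it would leave both vertices with colour $b$, contrary to Claim~2.
\end{proof}

\begin{example}\label{ex:Pg}
The Petersen graph consists of a hexagon $v_0v_1\ldots v_5$, three vertices
$u_0,u_1,u_2$ with $u_i$ adjacent to $v_i$ and $v_{i+3}$, and one more vertex
adjacent to $u_0,u_1,u_2$. Here $H=K_{1,3}$, and the chains provided by
Lemma~\ref{lem:kempe} are the paths $v_iu_iv_{i+3}$.
\end{example}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}

\noindent Any five members of a Fulkerson cover form a Berge cover, so
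Theorem~\ref{thm:1} is contained in the following statement.

\begin{proposition}\label{prop:dichotomy}
In a bridgeless cubic graph of defect $3$, every optimal $3$-array extends to
a cover by four perfect matchings or to a Fulkerson cover.
\end{proposition}

\begin{proof}
Let $M_1,M_2,M_3$ be the array, with core $C$ labelled as in
Lemma~\ref{lem:core}. In view of~\eqref{eq:M4}, we may assume that $H$ has no
perfect matching. By Lemma~\ref{lem:kempe}, in any colouring of $K$ a single
switch exchanges the colours of a prescribed pair of opposite vertices. The
other four vertices of $C$ keep their colours, because they have degree $1$
in $K$ and so do not lie on the chain. Start with the colouring from
Lemma~\ref{lem:core}(ii), and treat the pairs $\{v_0,v_3\}$, $\{v_1,v_4\}$,
$\{v_2,v_5\}$ in turn:
\[
112233\;\longrightarrow\;212133\;\longrightarrow\;232113
\;\longrightarrow\;233112.
\]
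Each colour class of the final colouring covers $V(H)$ and the two ends of
one of the edges $v_1v_2$, $v_3v_4$, $v_5v_0$, and no other vertex. Adding
the other two of these edges makes it a perfect matching of $G$. The three
matchings so obtained cover each edge of $K$ once, each of $v_1v_2$,
$v_3v_4$, $v_5v_0$ twice, and no other edge. By Lemma~\ref{lem:core}, they
form a Fulkerson cover together with $M_1,M_2,M_3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}

\noindent We now show that cyclic $4$-edge-connectivity forces the chains of
Lemma~\ref{lem:kempe} to have length $2$, as they do in Example~\ref{ex:Pg}.
The count in Claim~1 below is a special case of the one behind
\cite[Theorem~4.1]{KMNS}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $G$ be a cyclically $4$-edge-connected cubic graph of defect~$3$, and let
$C$ be the core of an optimal $3$-array. Since the defect is positive,
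$\pi(G)\ge4$. If $H$ has a perfect matching, then \eqref{eq:M4} gives
$\pi(G)=4$. We assume that it has none and show that $G$ is the Petersen
graph.

Every nonempty set $X\subseteq V(H)$ satisfies, in $G$,
\begin{equation}\label{eq:cut}
|\delta(X)|\ge3,\quad\text{with equality only if }|X|=1.
\end{equation}
Indeed, if $X$ induces a forest, this follows from~\eqref{eq:forest}.
Otherwise $\delta(X)$ separates a circuit from $C$, and so has at least four
edges.

\medskip\noindent
Claim 1. \emph{There is a partition $V(H)=S\cup T$ with $|T|=|S|+2$ such that
$K$ is bipartite with parts $T$ and $S\cup V(C)$.}

\smallskip\noindent
\emph{Proof of Claim 1.} Take $S$ from Theorem~\ref{thm:Tutte}, put
$T=V(H)-S$, and let $L_1,\ldots,L_k$ be the vertex sets of the components of
$H-S$. As $H$ has even order, the number of odd components has the parity of
$|S|$, whence $k\ge|S|+2$. Every edge of $\delta(L_j)$ belongs to $K$ and has
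one end in $S\cup V(C)$, a set whose degrees in $K$ sum to $3|S|+6$.
By~\eqref{eq:cut},
\[
3|S|+6\;\le\;3k\;\le\;\sum_{j=1}^k|\delta(L_j)|\;\le\;3|S|+6,
\]
so equality holds throughout. The first two equalities and~\eqref{eq:cut}
show that $T$ is an independent set of $|S|+2$ vertices. The last shows that
every edge of $K$ with an end in $S\cup V(C)$ has its other end in $T$.

\medskip
Let $u_i\in T$ denote the neighbour of $v_i$ in $K$.

\medskip\noindent
Claim 2. \emph{We have $u_i=u_{i+3}$ for every $i$.}

\smallskip\noindent
\emph{Proof of Claim 2.} Let $X\subseteq S$ be nonempty. By Claim~1, the set
$X\cup N(X)$ lies in $V(H)$ and induces exactly $3|X|$ edges. It has more
than one vertex, so \eqref{eq:cut} gives
\[
3|N(X)|-3|X|=|\delta(X\cup N(X))|>3,
\]
that is, $|N(X)|\ge|X|+2$.

Suppose that $u_i\ne u_{i+3}$. Hall's condition survives the deletion of
these two vertices, so Theorem~\ref{thm:Hall} matches $S$ into
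$T-\{u_i,u_{i+3}\}$, a set of the same size. Adding $u_iv_i$ and
$u_{i+3}v_{i+3}$, we obtain a matching $M$ of $K$ that covers $V(H)$. The
remaining edges of $K$ form a bipartite graph of maximum degree at most~$2$.
Colour its paths and even circuits alternately $1$ and $2$, and give colour
$3$ to $M$. In this colouring of $K$ both $v_i$ and $v_{i+3}$ have
colour~$3$, which contradicts Lemma~\ref{lem:kempe}.

\medskip
Since $G$ is cubic, Claim~2 implies that $u_0,u_1,u_2$ are distinct. Each
sends two edges to $C$ and its third edge to $S$. The set
$V(H)-\{u_0,u_1,u_2\}$ is therefore nonempty, and exactly three edges leave
it. By~\eqref{eq:cut} it is a single vertex, adjacent to $u_0$, $u_1$, and
$u_2$. Thus $G$ is the Petersen graph, as described in Example~\ref{ex:Pg}.
\end{proof}

\end{document}
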